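\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\W{\mathcal W}
\def\U{\mathcal U}
\def\V{\mathcal V}
\def\F{\mathcal F}
\def\Wwu{\mathcal W^{wu}}
\def\Wws{\mathcal W^{ws}}
\def\loc{\mathrm{loc}}
\def\ph{\varphi}
\def\eps{\varepsilon}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{corollary}{Corollary}
\newtheorem{q}{Question}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}
\title[Pathological foliations of Anosov diffeomorphisms]{When is the central foliation of an Anosov diffeomorphism pathological?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which partially hyperbolic, dynamically coherent Anosov diffeomorphisms of tori and infranilmanifolds have an absolutely continuous central foliation. The criterion involves only the Jacobians of the strong bundles at periodic points, and it holds in all dimensions. This answers a question of Gogolev. On an arbitrary manifold we show that, among transitive diffeomorphisms of this kind, those with non-absolutely continuous central foliation form a $C^1$-open and $C^r$-dense set.
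\end{abstract}
\maketitle

\section{Introduction}

A foliation with smooth leaves may violate Fubini's theorem if it is only continuous in the transverse direction. It is called {\it pathological} if some set of full volume has zero volume inside every leaf. Katok's original example (see~\cite{Mi}) is the central foliation of a partially hyperbolic diffeomorphism. Shub and Wilkinson~\cite{SW} found open sets of such examples, and Hirayama and Pesin~\cite{HP} treated compact leaves of any dimension. The survey~\cite{RRU} asks for a $C^1$-open and $C^\infty$-dense set on which absolute continuity fails, and for a characterization of the exceptions.

For central foliations with non-compact expanding leaves, open sets of examples were found in~\cite{GG,SX}, and with two-dimensional center in~\cite{CM}. These papers compare Lyapunov exponents with the growth of leaves, which gives sufficient conditions. Gogolev~\cite{G} obtained a necessary and sufficient condition for volume preserving Anosov diffeomorphisms of $\mathbb T^3$ with expanding center. There the central foliation is absolutely continuous exactly when all periodic orbits have the same strong unstable exponent. He asked whether periodic data also decide the matter for perturbations of automorphisms of higher dimensional tori \cite[Question~3]{G}. His proof shows that absolute continuity is equivalent to the Lipschitz property inside unstable leaves. He suggested that this equivalence might fail when the strong unstable bundle has dimension at least two.

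Since then the singular conditional measures on $\mathbb T^3$ have been studied in~\cite{Va,VY}, and rigidity of absolutely continuous central foliations has been proved in several settings with neutral center~\cite{AVW1,AVW2,CP}. Entropy and Gibbs states along expanding foliations were developed in~\cite{Y,SY,Hu}. To our knowledge, the theorem on $\mathbb T^3$ has remained the only periodic characterization for uniformly hyperbolic center.

We answer Gogolev's question for all dynamically coherent Anosov diffeomorphisms of infranilmanifolds. On a torus the answer reads as follows: {\it the weak unstable foliation is absolutely continuous if and only if periodic points in the closure of the same weak unstable leaf have the same mean strong unstable Jacobian.} The bundles may have any dimensions, and the center may have both an expanding and a contracting part. We do not assume irreducibility, closeness to an automorphism, or preservation of volume. We also prove genericity of pathological behavior for transitive Anosov diffeomorphisms of any manifold, together with a gap in Hausdorff dimension. Finally, we show that the Lipschitz property does fail in higher dimension. Our proof replaces it by the vanishing of a functional on quadrilaterals.

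\section{Preliminaries}

Throughout, $M$ is a closed connected Riemannian manifold with volume $m$, and $1<r\le\infty$. Foliations have $C^1$ plaques that vary continuously in the $C^1$ topology. Volume on the leaves of $\W^\sigma$ is denoted by $m_\sigma$, and volume on a submanifold $T$ by $m_T$. We write $A\asymp B$ if two quantities, or two measures, are bounded by constant multiples of each other.

\begin{definition}
A foliation is {\it absolutely continuous} if, in every foliation box, almost all conditional measures of $m$ on plaques are absolutely continuous with respect to leaf volume. It has {\it bounded Jacobians} if all holonomies between $C^1$ transversals are absolutely continuous with locally bounded Jacobians.
\end{definition}

Let $f$ be a $C^r$ Anosov diffeomorphism with hyperbolic splitting $E^s\oplus E^u$. Assume that $f$ is also {\it partially hyperbolic}: there is a dominated splitting $TM=E^{ss}\oplus E^c\oplus E^{su}$ into non-zero bundles, with $E^{ss}$ contracted and $E^{su}$ expanded. Then $E^c=E^{ws}\oplus E^{wu}$, where $E^{ws}=E^c\cap E^s$ and $E^{wu}=E^c\cap E^u$. One of these two bundles may be zero.

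The map $f$ is {\it dynamically coherent} if $E^s\oplus E^{wu}$ and $E^{ws}\oplus E^u$ are tangent to invariant foliations $\W^{cs}$ and $\W^{cu}$. These are subfoliated by $\W^s$ and $\W^u$ respectively~\cite{BW}. Intersecting leaves, we get invariant foliations
$$
\W^c=\W^{cs}\cap\W^{cu},\qquad \Wwu=\W^{cs}\cap\W^u,\qquad \Wws=\W^{cu}\cap\W^s.
$$
Stable holonomy preserves $\Wwu$, and unstable holonomy preserves $\Wws$.

By a {\it product chart} we mean a small set $D^u\times D^s$ given by the local product structure, where the unstable plaque $D^u$ is a foliation box for $\Wwu$ and the stable plaque $D^s$ is a foliation box for $\Wws$. Its central plaques are the products of a weak unstable plaque in $D^u$ and a weak stable plaque in $D^s$.

\begin{definition}
Let $\U$ be the set of transitive, partially hyperbolic, dynamically coherent $C^r$ Anosov diffeomorphisms of $M$. The splitting and the foliations are regarded as part of the data. Let $\U_m\subset\U$ consist of those that preserve $m$.
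\end{definition}

Transitivity is automatic if $f$ preserves $m$ or if $M$ is an infranilmanifold. For $g$ that is $C^1$-close to $f$, let $h_g$ be the homeomorphism close to the identity with $h_g\circ f=g\circ h_g$.

\begin{prop}\label{persist}
Let $f\in\U$. Every $C^r$ diffeomorphism $g$ that is $C^1$-close to $f$ belongs to $\U$, with the foliations $h_g(\W^{cs})$ and $h_g(\W^{cu})$. Their plaques converge to those of $f$ in the $C^1$ topology as $g\to f$.
\end{prop}

Perturbations always carry these foliations. This defines the $C^1$ and $C^r$ topologies on $\U$.

The functions $\ph^\sigma=\log|\det Df|_{E^\sigma}|$ are H\"older, and $\ph^u$ is cohomologous to $\ph^{wu}+\ph^{su}$. All cohomologies in this paper are H\"older. We write $S_n\ph$ for Birkhoff sums and $B_n(x,\delta)$ for Bowen balls. For $\sigma=u,wu$ define a measure on $\W^\sigma_\loc(x)$ by
$$
d\nu^\sigma_x(y)=\exp\Big(\sum_{n\ge1}\big(\ph^\sigma(f^{-n}x)-\ph^\sigma(f^{-n}y)\big)\Big)\,dm_\sigma(y).
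$$
Moving $x$ within its plaque multiplies $\nu_x^\sigma$ by a constant. We use three standard facts.

\smallskip
(S1) (See \cite{B,KH,PP}.) A H\"older function with zero sums over all periodic orbits is a coboundary (Livshits Theorem). A H\"older function $\ph$ has a unique equilibrium state $\nu$. For each small $\delta$ it satisfies $\nu(B_n(x,\delta))\asymp e^{S_n\ph(x)-nP(\ph)}$, where $P$ is the pressure. Two H\"older functions have the same equilibrium state if and only if their difference is cohomologous to a constant. If $\psi$ is H\"older, $\int\psi\,d\nu=0$ and $\sum_{n\in\mathbb Z}\int\psi\cdot(\psi\circ f^n)\,d\nu=0$, then $\psi$ is a coboundary.

\smallskip
(S2) (See \cite{B,BDV}.) The SRB measure $\mu_f$ is the equilibrium state of $-\ph^u$, and $P(-\ph^u)=0$. Its conditional measures on unstable plaques are proportional to $\nu^u$. For every $\ell\ge1$, $m$-almost every point is generic for $(f^\ell,\mu_f)$. Moreover $m(B_n(x,\delta))\asymp e^{-S_n\ph^u(x)}$. If $g\to f$ in the $C^1$ topology, then $\ph^u_g\circ h_g\to\ph^u_f$ uniformly. Hence $\mu_g\to\mu_f$, by upper semicontinuity of entropy and uniqueness of the equilibrium state.

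\smallskip
(S3) If an ergodic invariant measure has absolutely continuous conditional measures on $\Wwu$, then these are proportional to $\nu^{wu}$. This is the Pesin--Sinai formula~\cite{PS}, \cite[Section~11.2]{BDV}. It holds for every uniformly expanded foliation; see \cite[proof of Lemma~4]{G} and \cite[Section~2]{SY}.

\smallskip
We also need absolute continuity of stable holonomy inside the leaves of $\W^{cs}$.

\begin{prop}\label{hol}
Let $\sigma\in\{u,wu\}$. Let $D_1,D_2$ be $C^1$ discs whose tangent spaces are complements of $E^s$ in $E^s\oplus E^\sigma$. Let $p\colon D_1\to D_2$ be a homeomorphism with $p(y)\in\W^s_\loc(y)$. Then $p$ is absolutely continuous with Jacobian
\begin{equation}\label{jac}
Jp(y)=\lim_{n\to\infty}\frac{|\det Df^n|_{T_yD_1}|}{|\det Df^n|_{T_{p(y)}D_2}|}.
\end{equation}
In a product chart we have, with constants independent of the central plaque,
\begin{equation}\label{product}
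m\asymp m_u\times m_s,\qquad m_c\asymp m_{wu}\times m_{ws}.
\end{equation}
\end{prop}

Propositions~\ref{persist} and~\ref{hol} are variants of classical results. Their proofs are in the appendix.

\begin{definition}
A {\it quadrilateral} consists of four points $x=(a,s)$, $y=(b,s)$, $x'=(a,s')$, $y'=(b,s')$ of a product chart. It is {\it weak} if $a$ and $b$ lie in the same weak unstable plaque. For a H\"older function $\ph$ put
$$
Q_\ph(x,y,x',y')=\sum_{n\in\mathbb Z}\big(\ph(f^nx)-\ph(f^ny)-\ph(f^nx')+\ph(f^ny')\big).
$$
\end{definition}

This is a periodic cycle functional in the sense of Katok and Kononenko~\cite{KK}. The series converges uniformly, and it vanishes if $\ph$ is a coboundary.

\section{Formulation of the results}

Let $\V$ be the set of all $f\in\U$ for which $\W^c$ is not absolutely continuous.

\begin{theoremA}
The set $\V$ is $C^1$-open and $C^r$-dense in $\U$, and $\V\cap\U_m$ is $C^1$-open and $C^r$-dense in $\U_m$. Moreover:
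\begin{enumerate}
\item If $f\in\V$, then some set of full volume meets every central leaf in a set of Hausdorff dimension at most $\dim E^c-\eps$. Here $\eps>0$ can be taken constant on a $C^1$-neighborhood of $f$. In particular $\W^c$ is pathological.
\item If $f\in\U\setminus\V$, then $\W^c$ has bounded Jacobians.
\item The foliation $\W^c$ is absolutely continuous if and only if both $\Wwu$ and $\Wws$ are.
\end{enumerate}
\end{theoremA}

Next we describe $\V$ when $M$ is an infranilmanifold. By (3) it suffices to treat $\Wwu$, since the result for $\Wws$ follows by passing to $f^{-1}$.

If $M=N/\Gamma$ is a nilmanifold, then there is a hyperbolic automorphism $L$ and a bi-H\"older homeomorphism $h$ with $h\circ f=L\circ h$~\cite{Man,KH}. Let $N^s$ and $N^u$ be the stable and unstable subgroups of $L$.

\begin{prop}\label{algebraic}
If $M=N/\Gamma$ and $f\in\U$, then $h(\Wwu)$ is the orbit foliation of a connected $L$-invariant subgroup $V\subset N^u$.
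\end{prop}

This is also proved in the appendix.

A {\it first integral} is a continuous function on $M$ that is constant on each leaf of $\Wwu$. Write $x\sim y$ if every first integral takes the same value at $x$ and $y$. On a torus, by Proposition~\ref{algebraic}, this means that $y$ lies in the closure of $\Wwu(x)$. For a point $x$ of period $n$ let
$$
\lambda^{su}(x)=\big|\det Df^n|_{E^{su}(x)}\big|^{1/n}.
$$

\begin{theoremB}
Let $M$ be an infranilmanifold, and let $f\in\U$ with $E^{wu}\ne0$. The following are equivalent.
\begin{enumerate}
\item[(a)] The foliation $\Wwu$ is absolutely continuous.
\item[(b)] The functional $Q_{\ph^{su}}$ vanishes on all weak quadrilaterals.
\item[(c)] The function $\ph^{su}$ is cohomologous to a first integral.
\item[(d)] $\lambda^{su}(x)=\lambda^{su}(y)$ for all periodic points $x\sim y$.
\end{enumerate}
\end{theoremB}

\begin{remark}
The relation $\sim$ cannot be dropped from (d). Let $f=f_1\times f_2$ be a product of Anosov diffeomorphisms of $\mathbb T^2$, where $f_2$ expands much more than $f_1$. Then $\Wwu$ is absolutely continuous whatever the periodic data of $f_2$ are.
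\end{remark}

On a nilmanifold put $\Lambda=|\det DL|_{N^u}|\,/\,|\det DL|_V|$. For a $C^1$-small perturbation of a toral automorphism, Proposition~\ref{persist} gives $V=E_L^{wu}$, so $\Lambda=|\det L|_{E^{su}_L}|$.

\begin{corollary}
Let $M$ be a nilmanifold and $f\in\U$, and suppose that $\Wwu$ has a dense leaf. Then $\int\ph^{su}d\mu_f\le\log\Lambda$, and the following are equivalent:
\begin{itemize}
\item $\Wwu$ is absolutely continuous;
\item $\lambda^{su}(x)=\Lambda$ for every periodic point $x$;
\item $\int\ph^{su}d\mu_f=\log\Lambda$.
\end{itemize}
\end{corollary}

The leaves are dense if $E^{wu}\neq0$ and $L$ is an irreducible toral automorphism. The main theorem of~\cite{G} is the volume preserving case on $\mathbb T^3$.

As in~\cite{G}, we say that $\Wwu$ is {\it Lipschitz inside} $\W^u$ if its holonomies between smooth transversals in an unstable leaf are locally Lipschitz.

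\begin{theoremC}
Let $L$ be a hyperbolic automorphism of $\mathbb T^d$ with a partially hyperbolic splitting $E^s_L\oplus E^{wu}_L\oplus E^{su}_L$. If $\dim E_L^{su}\ge2$, then $L$ is a $C^1$-limit of volume preserving $C^\infty$ diffeomorphisms for which $\Wwu$ is absolutely continuous but not Lipschitz inside $\W^u$. If $\dim E_L^{su}=1$, there are no such diffeomorphisms near $L$.
\end{theoremC}

\section{Related questions}

The implication (a)$\Rightarrow$(b) is proved below on every manifold. For the converse we use the algebraic model. Every known Anosov diffeomorphism is topologically conjugate to an algebraic one, but a direct argument would be of interest.

\begin{q}
Does condition \textup{(b)} imply absolute continuity of $\Wwu$ on an arbitrary manifold?
\end{q}

The gap $\eps$ in Theorem~A comes from a compactness argument.

\begin{q}
What is the dimension of the singular conditional measures when $E^{wu}$ and $E^{su}$ have arbitrary dimensions?
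\end{q}

Uniform hyperbolicity is used at every step. We make no claim about the problem from~\cite{RRU} for partially hyperbolic diffeomorphisms that are not Anosov.

\section{Outline of the proof}

Call $\Wwu$ {\it singular} if $E^{wu}\ne0$ and some Borel set of positive $\mu_f$-measure has zero volume in every leaf of $\Wwu$. For $\Wws$ use the same definition with $f^{-1}$. Theorem~A rests on three lemmas.

The first says that, in the singular case, typical behavior for $\mu_f$ is exponentially unlikely on every weak unstable leaf, and that this persists under $C^1$ perturbations. It is closely related to Yang's semicontinuity of entropy along expanding foliations~\cite{Y} and to the large deviation bounds in~\cite{CYZ}. We give a direct proof.

\begin{lemma}\label{singular}
Suppose that $\Wwu_f$ is singular. Then there exist a Lipschitz function $\psi$, an integer $\ell$, numbers $\kappa$ and $\eps>0$, and a $C^1$-neighborhood of $f$ in $\U$, such that every $g$ in this neighborhood satisfies
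\begin{equation}\label{moment}
\int\psi\,d\mu_g>\kappa+2,\qquad \int_P e^{\Psi_n}dm_{wu}\le Ce^{\kappa n},\quad\text{where }\Psi_n=\sum_{j=0}^{n-1}\psi\circ g^{j\ell}.
\end{equation}
Here $P$ is any plaque of $\Wwu_g$ of bounded size, and $C$ is independent of $P$ and $n$. Moreover, conclusion \textup{(1)} of Theorem~A holds for $g$ with this $\eps$.
\end{lemma}

In the other case we compute in two ways how stable holonomy acts on the weak unstable conditional measures. One computation involves $\ph^u$ and the other involves $\ph^{wu}$.

\begin{lemma}\label{regular}
Suppose that $\Wwu$ is not singular. Then $Q_{\ph^{su}}$ vanishes on all weak quadrilaterals. In every product chart there is a measure $\tau^u$ on the set of weak unstable plaques $P\subset D^u$ with $m_u\asymp\int m_{wu}|_P\,d\tau^u(P)$ on $D^u$.
\end{lemma}

\begin{lemma}\label{perturb}
Suppose that $E^{wu}\ne0$ and that $Q_{\ph^{su}}$ vanishes on all weak quadrilaterals. Then there are volume preserving diffeomorphisms $\xi$, arbitrarily $C^\infty$-close to the identity, such that this vanishing fails for $\xi\circ f$ and for $f\circ\xi$.
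\end{lemma}

Theorem~B needs two more lemmas. In both, $M$ is a nilmanifold and $E^{wu}\neq0$.

\begin{lemma}\label{cohomology}
Each of the conditions \textup{(b)} and \textup{(d)} implies \textup{(c)}.
\end{lemma}

\begin{lemma}\label{converse}
Condition \textup{(c)} implies that $\Wwu$ is not singular.
\end{lemma}

\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{singular}]
Use a metric in which $g^{-1}$ contracts unstable leaves by a factor $\theta<1$ for all $g$ near $f$. Scale it so that the closed balls $P_R(x)\subset\Wwu_g(x)$ of radius $R\le4$ are almost Euclidean discs. Choose $v_\pm>0$ such that open balls of radius $1/2$ have volume at least $v_-$, and balls of radius $2$ have volume at most $v_+$. By H\"older continuity there is $C_1$ that bounds the oscillation of $S_n\ph^{wu}_f$ on $f^{-n}P_1(z)$ for all $n$ and $z$. Define $\kappa$ by
$$
e^\kappa=e^{C_1+2}(v_++1)/v_-.
$$

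Take a compact set $K_0$ with $\mu_f(K_0)>0$ that has zero volume in every leaf of $\Wwu_f$. Choose $A$ with $A\mu_f(K_0)>\kappa+2$. Let $K_\eta$ be the closed $\eta$-neighborhood of $K_0$. If $\eta$ is small and $g$ is close to $f$, then
$$
m_{wu}(P_2(x)\cap K_\eta)\le e^{-A}\quad\text{for all }x.
$$
Indeed, otherwise this fails along sequences $\eta_j\to0$, $g_j\to f$, $x_j\to x$. The plaques converge in the $C^1$ topology. So for every $\eta>0$ the set $K_\eta$ has volume at least $e^{-A}$ in the ball $P_3(x)\subset\Wwu_f(x)$. The same then holds for $K_0$, a contradiction.

Fix such an $\eta$ and a Lipschitz function $\psi$ with $A\mathbf 1_{K_0}\le\psi\le A\mathbf 1_{K_\eta}$. Then $\int_{P_2(x)}e^\psi dm_{wu}\le v_++1$. Next fix $\ell$ so that $\psi$ oscillates by at most $1$ on sets of diameter $2\theta^\ell$. Finally shrink the neighborhood of $f$ so that $\int\psi\,d\mu_g>\kappa+2$ and $S_\ell\ph_g^{wu}$ oscillates by at most $C_1+1$ on each set $g^{-\ell}P_1(z)$.

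Let $a_n=\sup_x\int_{P_1(x)}e^{\Psi_n}dm_{wu}$. Given $x$, take a maximal $1$-separated subset $\{z_i\}$ of $g^\ell P_1(x)$ in the leaf metric. The sets $A_i=g^{-\ell}P_1(z_i)$ cover $P_1(x)$. The preimages $A_i'$ of the open balls of radius $1/2$ about the $z_i$ are disjoint and lie in $P_2(x)$. Put $w=\exp(\psi-S_\ell\ph^{wu}_g)$. Changing variables by $g^\ell$ gives
$$
\int_{A_i}e^{\Psi_{n+1}}dm_{wu}\le a_n\sup_{A_i}w,\qquad
\int_{A_i'}e^\psi dm_{wu}\ge v_-\inf_{A_i}w.
$$
Since $\sup_{A_i}w\le e^{C_1+2}\inf_{A_i}w$, summation over $i$ gives $a_{n+1}\le e^\kappa a_n$. This proves~(\ref{moment}).

Put $Y_n=\{\Psi_n>(\kappa+2)n\}$ and $Y_n'=\{\Psi_n>(\kappa+1)n\}$. By (S2) the set $Y=\bigcup_j\bigcap_{n\ge j}Y_n$ has full volume. The oscillation of $\Psi_n$ on local stable manifolds is bounded independently of $n$. So by (\ref{product}), (\ref{moment}) and Markov's inequality, $Y_n'$ has volume at most $Ce^{-n}$ in each central plaque.

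There is $b>e$, independent of $g$, such that $\Psi_n$ is $b^n$-Lipschitz. Hence $Y_n'$ contains the $b^{-n}$-neighborhood of $Y_n$. Let $k=\dim E^c$. Counting disjoint balls shows that the part of $Y_n$ in a slightly smaller plaque is covered by $Ce^{-n}b^{nk}$ balls of radius $b^{-n}$. Therefore $Y$ meets every central leaf in a set of Hausdorff dimension at most $k-1/\log b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{regular}]
We may assume that $E^{wu}\ne0$. Fix a product chart and a Borel family of conditional measures of $\mu_f$ on its weak unstable plaques. Consider the set where their upper density with respect to $m_{wu}$ is infinite. This Borel set carries their singular parts and has zero volume in every leaf. So it is $\mu_f$-null, and by (S3) the conditional measures are proportional to $\nu^{wu}$.

Call an unstable plaque $D$ of the chart {\it good} if the conditional measures of $\nu^u$ on the weak unstable plaques in $D$ are proportional to $\nu^{wu}$. By (S2) and uniqueness of disintegration, $\mu_f$-almost every point lies on a good plaque. Since $\mu_f$ has full support, good plaques are dense.

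On a good plaque $m_u\asymp\int m_{wu}|_P\,d\tau^u(P)$, because $\nu^u$ and $\nu^{wu}$ have positive continuous densities. Proposition~\ref{hol}, for both values of $\sigma$, transfers this estimate to $D^u$.

Let $p\colon D\to D'$ be the stable holonomy between two good plaques. By~(\ref{jac}) and the definition of $\nu^\sigma$, for $\sigma=u,wu$ and $x\in D$ we have
\begin{equation}\label{pullback}
d\big(p^*\nu^\sigma_{p(x)}\big)(y)=c_\sigma(x)\,e^{-Q_{\ph^\sigma}(x,y,p(x),p(y))}\,d\nu^\sigma_x(y),
\end{equation}
where $c_\sigma(x)=\exp\sum_{n\ge0}\big(\ph^\sigma(f^nx)-\ph^\sigma(f^np(x))\big)$.

Consider the conditional measure of $p^*\nu^u$ on a typical weak unstable plaque $P\subset D$, and let $x\in P$. Since $D$ is good, formula~(\ref{pullback}) for $\sigma=u$ shows that it is proportional to $e^{-Q_{\ph^u}}\nu^{wu}_x$. Since $D'$ is good, it is also proportional to $p^*\nu^{wu}_{p(x)}$, hence to $e^{-Q_{\ph^{wu}}}\nu^{wu}_x$. Thus the continuous function
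$$
y\mapsto Q_{\ph^u-\ph^{wu}}(x,y,p(x),p(y))=Q_{\ph^{su}}(x,y,p(x),p(y))
$$
is constant on $P$. It vanishes at $y=x$. So $Q_{\ph^{su}}$ vanishes on a dense set of weak quadrilaterals, and by continuity on all of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{perturb}]
Let $x$ be a periodic point with orbit $O$. We first show:

\smallskip
$(*)$ {\it There are points $y\in\Wwu_\loc(x)$, arbitrarily close to $x$, whose forward orbit stays at a positive distance from $O$.}

\smallskip
For small $\delta$, every weak unstable ball of radius $10\delta$ contains a closed ball of radius $\delta$ at distance at least $\delta$ from $O$. Choose $\ell$ so that the $f^\ell$-image of any weak unstable ball of radius $\delta$ contains one of radius $10\delta$. Starting with the ball of radius $10\delta$ about $x$, we obtain nested compact sets. A point $y$ in their intersection satisfies $d(f^{j\ell}y,O)\ge\delta$ for all $j\ge0$. Since $O$ is invariant, $(*)$ follows.

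The limit set $\omega(y)$ is a proper closed invariant set, so it is nowhere dense. Hence the closure of the full orbit of $y$ is also a proper closed invariant set. Homoclinic points of $x$ are dense, so we may choose one, $x'$, outside this closure. After iterating, $x'\in\W^s_\loc(x)$. Complete $x,y,x'$ to a weak quadrilateral by a point $y'$.

The orbit of $y'$ tends to $O$ in the past and has limit set $\omega(y)$ in the future. The orbit of $x'$ tends to $O$ in both directions. So these two orbits are distinct, and some neighborhood of $x'$ meets the four orbits only in $x'$.

Let $\xi$ be a volume preserving diffeomorphism supported in this neighborhood and fixing $x'$. Choose it so that $D\xi(x')$ preserves each of the four bundles and has determinant $e^t\ne1$ on $E^{su}$; this factor is compensated on $E^{ss}$. We can arrange that $\xi\to\mathrm{id}$ in $C^\infty$ as $t\to0$.

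Let $g$ be $\xi\circ f$ or $f\circ\xi$. The four orbits are orbits of $g$, so $h_g$ fixes them. By Proposition~\ref{persist}, $(x,y,x',y')$ is a weak quadrilateral for $g$. Along these orbits the splitting of $f$ is $Dg$-invariant, so for small $t$ it is the splitting of $g$. Exactly one term of $Q_{\ph^{su}}$ has changed, and the new sum equals $-t$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $\Wwu$ or $\Wws$ is singular, apply Lemma~\ref{singular} to $f$ or to $f^{-1}$. It shows that conclusion (1) holds on a $C^1$-neighborhood of $f$. This neighborhood lies in $\V$.

Suppose that neither foliation is singular. Lemma~\ref{regular} for $f$ and $f^{-1}$, together with~(\ref{product}), gives in every product chart
$$
m\asymp\int m_c|_P\,d\tau(P),\qquad \tau=\tau^u\times\tau^s,
$$
where $P$ runs over the central plaques. So $\W^c$ is absolutely continuous.

To bound the Jacobians we compare volumes of thin sets, as in~\cite{G}. Let $T$ be a small $C^1$ transversal, and regard $\tau$ as a measure on $T$. For a small ball $A\subset T$, let $A_t$ be the union of the central balls of radius $t$ centered on $A$. Then $m(A_t)\asymp t^k\tau(A)$, where $k=\dim E^c$. The set $A_t$ lies in the $t$-neighborhood of $A$. By transversality, for small $t$ it contains the $ct$-neighborhood of the concentric ball of half the radius, with $c>0$ independent of $A$. So also $m(A_t)\asymp t^km_T(A)$. Therefore $m_T\asymp\tau$. Since $\tau$ is invariant under holonomy inside the chart, $\W^c$ has bounded Jacobians.

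Thus $f\in\V$ if and only if one of the two weak foliations is singular. This proves openness, (1) and (2). Apply the same equivalence to the splitting $E^s\oplus E^{wu}\oplus E^{su}$. It shows that $\Wwu$ is absolutely continuous exactly when it is not singular, and likewise for $\Wws$. This gives (3).

Finally let $f\notin\V$. Apply Lemmas~\ref{regular} and~\ref{perturb} to $f$, or to $f^{-1}$ if $E^{wu}=0$. We obtain maps $\xi\circ f\in\V$ with $\xi$ volume preserving and $C^\infty$-close to the identity. This proves both density statements.
\end{proof}

For the next two proofs $M=N/\Gamma$. We use $h$ to identify $f$ with $L$, and $\Wwu$ with the orbit foliation of $V$.

Let $V'$ be the normal closure of $V$ in $N$, and let $K$ be the identity component of the closure of $V'\Gamma$. The group $K$ is $L$-invariant. It is normalized by $\Gamma$, hence normal in $N$ \cite[Chapter~II]{Ra}. So $L$ induces a hyperbolic automorphism of the nilmanifold $\bar M=N/K\Gamma$, which may be a point. The fibers of $\pi\colon M\to\bar M$ are the $K$-orbits.

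In a unitary representation of a connected nilpotent Lie group, a vector fixed by a connected subgroup is fixed by its normal closure. This is the Mautner phenomenon~\cite{Mo}. Hence the first integrals are exactly the continuous functions that factor through $\pi$. Let $\Pi$ denote averaging over the fibers with respect to Haar measure. It preserves H\"older continuity and commutes with $L$.

\begin{proof}[Proof of Lemma~\ref{cohomology}]
Write $\ph=\ph^{su}$. In both cases we show that $\ph-\Pi\ph$ is a coboundary.

Assume (d), and let $L^nx=x$. The map $L^n$ is a hyperbolic automorphism of the nilmanifold $Kx$. By (d), the function $S_n\ph$ has average $S_n\ph(x)$ over each of its periodic orbits. By the Livshits Theorem it has the same Haar average over $Kx$. That is, $S_n\Pi\ph(x)=S_n\ph(x)$. Applying the Livshits Theorem on $M$ finishes this case.

Assume (b). The function $\ph-\Pi\ph$ is orthogonal to all first integrals in $L^2$ of Haar measure. Its functional $Q$ vanishes on weak quadrilaterals, since the terms of $Q_{\Pi\ph}$ cancel in pairs. So it suffices to prove the following statement, for any hyperbolic automorphism $L$ of a nilmanifold and any connected $L$-invariant subgroup $V\subset N^u$.

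\smallskip
{\it Let $\psi$ be a real H\"older function orthogonal to all continuous $V$-invariant functions. Suppose that $Q_\psi(x,vx,x',y')=0$ for all small quadrilaterals with $v\in V$ close to the identity. Then $\psi$ is a coboundary.}

\smallskip
We use induction on $\dim N$. If $N$ is trivial, then $\psi=0$. Otherwise let $Z$ be the center of $N$. The torus $T=Z/(Z\cap\Gamma)$ acts on $M$, and $L$ acts hyperbolically on $T$. For a character $\chi$ of $T$ put
$$
\psi_\chi(x)=\int_T\psi(zx)\overline{\chi(z)}\,dz.
$$
Then $\psi_\chi(zx)=\chi(z)\psi_\chi(x)$ and $(\psi\circ L^n)_\chi=\psi_{\chi\circ L^{-n}}\circ L^n$. We will sum these components along orbits of characters, as Veech~\cite{Ve} does on tori.

Let $\alpha$ be a H\"older exponent of $\psi$, and regard characters as lattice vectors. Comparing $\psi$ with its translates by $T$ gives the usual bounds
\begin{equation}\label{fourier}
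\|\psi_\chi\|_\infty\le C|\chi|^{-\alpha},\qquad \sum_{|\chi|\ge R}\|\psi_\chi\|_2^2\le CR^{-2\alpha}.
\end{equation}
There are $c>0$ and $\beta>1$ such that
\begin{equation}\label{growth}
\max\{|\chi|,|\chi\circ L^{-n}|\}\ge c\beta^{|n|}\quad\text{for all }\chi\ne1,\ n\in\mathbb Z.
\end{equation}
Indeed, the character halfway between the two is a non-zero lattice vector. By hyperbolicity its norm is at most $C\beta^{-|n|}$ times the left hand side.

By (\ref{fourier}) and (\ref{growth}), for $\chi\ne1$ the series
$$
F_\chi=\sum_{n\in\mathbb Z}(\psi\circ L^n)_\chi
$$
converges uniformly. Take $v\in V$ and $z\in Z\cap N^s$ close to the identity. Then $Q_\psi(x,vx,zx,zvx)=0$ for every $x$. The $\chi$-component of this identity is
$$
(1-\chi(z))\big(F_\chi(x)-F_\chi(vx)\big)=0.
$$
The group $Z\cap N^s$ is dense in $T$, so we can choose $z$ with $\chi(z)\ne1$. Therefore $F_\chi$ is a continuous $V$-invariant function, and $\langle F_\chi,\psi_\chi\rangle=\langle F_\chi,\psi\rangle=0$.

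Let $\psi_1$ be the component of the trivial character, and put $\psi'=\psi-\psi_1$. Then $\psi'$ has zero mean and
$$
\sum_{n\in\mathbb Z}\langle\psi'\circ L^n,\psi'\rangle
=\sum_{n\in\mathbb Z}\sum_{\chi\ne1}\langle(\psi\circ L^n)_\chi,\psi_\chi\rangle
=\sum_{\chi\ne1}\langle F_\chi,\psi_\chi\rangle=0.
$$
The double series converges absolutely. Indeed, (\ref{fourier}), (\ref{growth}) and the Cauchy--Schwarz inequality give $\sum_{\chi\ne1}\|\psi_{\chi\circ L^{-n}}\|_2\|\psi_\chi\|_2\le C\beta^{-\alpha|n|}$. Haar measure is the equilibrium state of the zero function, so $\psi'$ is a coboundary by (S1).

The function $\psi_1$ descends to $N/Z\Gamma$. There it is orthogonal to the continuous functions invariant under the image of $V$. The relevant quadrilaterals of the quotient lift to $M$, and
$$
Q_{\psi_1}(x,y,x',y')=\int_TQ_\psi(zx,zy,zx',zy')\,dz=0.
$$
By induction $\psi_1$ is a coboundary, and so is $\psi$.
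\end{proof}

\begin{proof}[Proof of Lemma~\ref{converse}]
We construct a measure that is smooth along $\Wwu$ and comparable to $m$ on Bowen balls. A construction of this kind on $\mathbb T^3$ appears in~\cite{Hu}. Bowen balls for $f$ and for $L$ contain each other after a change of $\delta$, so we need not distinguish them. Constants may depend on $\delta$.

Let $\ph^{su}$ be cohomologous to $\ph_0\circ\pi$. Let $\bar\nu$ be the equilibrium state of $-\ph_0$ on $\bar M$. Let $\nu$ be the measure on $M$ that projects to $\bar\nu$ and has Haar conditional measures on the fibers. It is $K$-invariant, hence $V$-invariant.

Up to a bounded change of $\delta$, the ball $B_n(x,\delta)$ is $\exp(B^s_\delta+L^{-n}B^u_\delta)x$. Here $B^s_\delta$ and $B^u_\delta$ are balls in the Lie algebras of $N^s$ and $N^u$. In the same sense, its projection is a Bowen ball in $\bar M$. Each fiber that meets $B_n(x,\delta)$ meets $B_n(x,2\delta)$ in a set of Haar measure $\asymp|\det DL|_{K\cap N^u}|^{-n}$. So by (S1) there is a constant $c_1$ with
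$$
\nu(B_n(x,\delta))\asymp e^{-S_n\ph^{su}(x)-nc_1}.
$$

Fix a foliation box for the $V$-orbits. In this box $\nu$ is the product of Haar measure on $V$ and a transverse measure $\tau$. Define
$$
\zeta=\int m_{wu}|_P\,d\tau(P),
$$
where $m_{wu}$ is the Riemannian volume on the weak unstable leaves of $f$. Let $U$ be a non-empty open set whose closure lies in the interior of the box. Let $x\in U$ and let $\delta$ be small.

Suppose that a plaque $P$ meets $B_n(x,\delta)$. Then $P\cap B_n(x,2\delta)$ has Haar measure $\asymp|\det DL|_V|^{-n}$. By bounded distortion it has Riemannian volume $\asymp e^{-S_n\ph^{wu}(x)}$. Integrating with respect to $\tau$, and using the estimate for $\nu$ at radii $\delta/2$ and $2\delta$, we get
\begin{equation}\label{zeta}
\zeta(B_n(x,\delta))\asymp|\det DL|_V|^{n}\,e^{-S_n\ph^{wu}(x)}\,\nu(B_n(x,\delta)).
\end{equation}
Together with (S2) this gives $\zeta(B_n(x,\delta))\asymp e^{-nc_2}m(B_n(x,\delta))$ for some constant $c_2$. Summing over a maximal $(n,\delta)$-separated subset of $U$ shows that $e^{-nc_2}\asymp1$. Hence $c_2=0$.

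Suppose that $\Wwu$ is singular. Take $\ell$, $\Psi_n$, $Y_n$ and $Y'_n$ from Lemma~\ref{singular} and its proof, with $g=f$. By~(\ref{moment}) we have $\zeta(Y_n')\le Ce^{-n}$. The oscillation of $\Psi_n$ on $B_{n\ell}(x,\delta)$ is bounded, so for large $n$ this ball lies in $Y'_n$ whenever $x\in Y_n$. Summing over a maximal $(n\ell,\delta)$-separated subset of $U\cap Y_n$ gives
$$
m(U\cap Y_n)\le C\zeta(Y'_n)\to0.
$$
But $m(U\cap Y_n)\to m(U)>0$ by (S2), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
We saw in the proof of Theorem~A that (a) holds exactly when $\Wwu$ is not singular. The implication (c)$\Rightarrow$(d) holds on any manifold, because Birkhoff sums of a first integral are first integrals. So on a nilmanifold the theorem follows from Lemmas~\ref{regular}, \ref{cohomology} and~\ref{converse}.

An infranilmanifold has a finite regular cover that is a nilmanifold and corresponds to a characteristic subgroup of the fundamental group. Thus $f$ lifts to it. Conditions (a) and (b) are unchanged by lifting. Condition (c) on the cover gives (c) on $M$ by averaging over the deck group. Condition (d) on $M$ gives (d) on the cover, because first integrals lift. Hence all four conditions are equivalent on $M$.
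\end{proof}

\begin{proof}[Proof of the Corollary]
The derivation of~(\ref{zeta}) applies to any $f\in\U$ if we take $\nu$ to be Haar measure. It gives $\zeta(B_n(x,\delta))\asymp e^{-S_n\ph^{wu}(x)}\Lambda^{-n}$. Compare this with the Gibbs estimate in (S1) and sum over separated subsets of $U$. We find that $P(-\ph^{wu})=\log\Lambda$. The entropy of $\mu_f$ equals $\int\ph^ud\mu_f$, so the variational principle gives
$$
\int\ph^{su}d\mu_f=h_{\mu_f}(f)-\int\ph^{wu}d\mu_f\le\log\Lambda.
$$
Equality holds if and only if $-\ph^{wu}$ and $-\ph^u$ have the same equilibrium state. This means that $\ph^{su}$ is cohomologous to a constant, which is then $\log\Lambda$. All first integrals are constant, so Theorem~B and the Livshits Theorem complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose that $\Wwu$ is absolutely continuous. By Lemma~\ref{regular}, the thin set argument from the proof of Theorem~A applies inside each unstable plaque. So the holonomies of $\Wwu$ inside $\W^u$ have locally bounded Jacobians. If $\dim E^{su}=1$, they are maps between curves and hence locally Lipschitz.

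Now let $E=E^{su}_L$ have dimension at least two. Let $A=L|_E$, with spectral radius $\lambda$. We claim that there are $S\in SL(E)$ arbitrarily close to the identity, and a periodic point $x$ of some minimal period $k$, such that $A^kS$ has spectral radius $\lambda_2^k>\lambda^k$.

If $A$ has a proper invariant subspace, write it in block triangular form and take $k=1$. Let $S$ multiply a diagonal block of spectral radius $\lambda$ by a scalar slightly larger than one, and compensate on the other block. Otherwise $\dim E=2$ and $A/\lambda$ is a rotation in suitable coordinates. Take $S=\mathrm{diag}(e^t,e^{-t})$, and choose a large $k$ with $(A/\lambda)^k$ so close to the identity that $(A/\lambda)^kS$ has trace greater than $2$. All sufficiently large minimal periods occur, so the claim follows.

By $(*)$ there is $y\in x+E^{wu}_L$ near $x$ whose forward $L$-orbit stays at distance more than $2\rho$ from $x$, for all small $\rho$. Write $S=e^{X}$ with $X$ small and traceless. The linear vector field $X$ on $E$ is dual to an exact form. Cut off a primitive of this form by a bump function on $\mathbb R^d$, and differentiate along the planes parallel to $E$. This gives a divergence free vector field tangent to $E$. Rescale its time-one map and place it at $x$.

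We obtain a volume preserving diffeomorphism $\xi$ supported in the $\rho$-ball about $x$. It preserves each plane parallel to $E$, fixes $x$, and has $D\xi(x)|_E=S$. It is $C^1$-close to the identity, uniformly in $\rho$. Take $\rho$ so small that the ball contains no other point of the orbit of $x$, and let $f=L\circ\xi$. Then $E^{su}_f=E$ and $\ph^{su}$ is constant. By Theorem~B, $\Wwu_f$ is absolutely continuous.

On $\mathbb R^d$ write $f=L+w$, where $w$ is periodic with values in $E$. The conjugacy is
$$
h=\mathrm{id}+\sum_{n\ge0}L^{-n-1}w\circ f^n.
$$
It preserves the planes parallel to $E$ and fixes the forward orbits of $x$ and $y$. By Proposition~\ref{persist}, the weak unstable holonomy $p\colon x+E\to y+E$ satisfies $h(p(z))-y=h(z)-x$. Applying $L^n$, we get
\begin{equation}\label{compare}
|f^nz-f^nx|\le|f^np(z)-f^ny|+2\|h-\mathrm{id}\|_\infty.
\end{equation}

Suppose that $p$ is Lipschitz near $x$, and fix $\lambda_1\in(\lambda,\lambda_2)$. If $c$ is small and $|z-x|\le c\lambda_1^{-n}$, then $|L^jp(z)-L^jy|\le\rho$ for $0\le j\le n$. These points avoid the support of $\xi$, so $f^np(z)=L^np(z)$. By~(\ref{compare}),
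$$
|f^nz-f^nx|\le R:=\rho+2\|h-\mathrm{id}\|_\infty.
$$

The return map $f^k$ expands the strong unstable leaf of $x$. So the fast unstable manifold of $x$, corresponding to the eigenvalues of modulus $\lambda_2^k$, contains a point $z_0$ at leaf distance more than $R$ from $x$. The point $f^{-jk}z_0$ is at distance $o(\lambda_1^{-jk})$ from $x$. This contradicts the last estimate for $n=jk$ and large $j$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{persist}]
We treat $\W^{cs}$; the other foliation is symmetric. Let $(x_n)_{n\in\mathbb Z}$ be a pseudo-orbit with small jumps along plaques of $\W^{cs}$. We claim that the point that shadows it lies in $\W^{cs}_\loc(x_0)$.

Put $y_0=x_0$ and $y_{n+1}=\W^u_\loc(fy_n)\cap\W^s_\loc(x_{n+1})$, as in the usual proof of the shadowing lemma~\cite{B}. The points $fy_n$ and $y_{n+1}$ lie in one plaque of $\W^{cs}$, so $y_{n+1}\in\Wwu_\loc(fy_n)$. Hence $f^{-n}y_n$ converges inside $\Wwu_\loc(x_0)$. The shadowing point lies on the local stable manifold of the limit, which proves the claim.

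Two such pseudo-orbits that stay close are shadowed by the same orbit, so they lie in the same plaques. Thus the normally expanded foliation $\W^{cs}$ is plaque expansive. By \cite[Theorem~7.1]{HPS}, $g$ has an invariant foliation $\W^{cs}_g$ tangent to $E^s_g\oplus E^{wu}_g$, with plaques $C^1$-close to those of $\W^{cs}$. Moreover, there is a homeomorphism $k$ close to the identity that carries $\W^{cs}$ to $\W^{cs}_g$ and satisfies $k^{-1}gk(x)\in\W^{cs}_\loc(fx)$.

For every $y$, the sequence $k^{-1}g^ny$ is a pseudo-orbit of the above kind, and it is shadowed by $h_g^{-1}y$. So $h_g^{-1}y$ and $k^{-1}y$ lie on the same leaf. Hence $\W^{cs}_g=h_g(\W^{cs})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{hol}]
Let $J^i_n$ be the Jacobian of $f^n|_{D_i}$. The tangent spaces of $f^nD_i$ approach $E^\sigma$ exponentially fast. So $\log J_n^i-S_n\ph^\sigma$ converges uniformly to a continuous function. Hence the limit in~(\ref{jac}) is uniform. It is bounded above and below in terms of the angles between the discs and $E^s$.

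Fix $\eps>0$. Take $\delta$ small and then $n$ large. We consider only points coming from a fixed compact subset of the interior of $D_1$. At scale $10\delta$ the discs $f^nD_i$ are graphs with small slope. So their $\delta$-balls have Euclidean volume up to a factor $e^{\pm\eps}$, and $\log J^i_n\circ f^{-n}$ oscillates by at most $\eps$ on balls of radius $2\delta$.

The homeomorphism $p_n=f^npf^{-n}$ and its inverse move points by $o(1)$. By connectedness, the $p_n$-image of a $\delta$-ball lies between concentric balls of radii $e^{-\eps}\delta$ and $e^\eps\delta$. Thus the measures $m_{f^nD_1}$ and $p_n^*m_{f^nD_2}$ give every $\delta$-ball the same mass up to a factor $e^{\pm C\eps}$.

Let $\phi\ge0$ be continuous with compact support in the interior of $D_1$. Integrate the function $(\phi/(J^2_n\circ p))\circ f^{-n}$ against these two measures. By averaging over $\delta$-balls and Fubini's theorem, the two integrals agree up to a factor $e^{\pm C\eps}$ and an additive error $o(1)$. They are equal to
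$$
\int\phi\,\frac{J^1_n}{J^2_n\circ p}\,dm_{D_1}\qquad\text{and}\qquad\int\phi\,d(p^*m_{D_2}).
$$
Letting $n\to\infty$ and then $\eps\to0$ proves~(\ref{jac}).

Now slice a central plaque $P\times P'$ by the level sets of a smooth map $t$ that restricts to a coordinate on each weak stable plaque. The slices are $C^1$ discs uniformly transverse to $E^{ws}$. By~(\ref{jac}), their stable holonomies to $P$ have Jacobians $\asymp1$. Fubini's theorem in the variable $t$ gives
$$
m_c\asymp\int_P m_{ws}|_{\{y\}\times P'}\,dm_{wu}(y).
$$
Formula~(\ref{jac}) for $f^{-1}$ compares the volume on $\{y\}\times P'$ with the volume on $P'$. This proves the second estimate in~(\ref{product}). The first is obtained in the same way with $\sigma=u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{algebraic}]
We use Margulis' argument of polynomial divergence of unipotent orbits~\cite{Mar}. Let $\F=h(\W^{cs})$. Let $H$ be the subgroup of $N$ generated by all one-parameter subgroups whose orbits lie in leaves of $\F$. It is a connected Lie subgroup, hence closed. It is $L$-invariant and contains $N^s$, so all its orbits are dense.

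It suffices to show that $\dim H=\dim\F$. Then the $H$-orbits are open in the leaves by invariance of domain, so they are the leaves, and we can take $V=H\cap N^u$.

Suppose that $\dim H<\dim\F$. Malcev coordinates identify $N/H$ with a Euclidean space, with origin $o=H$, on which $N$ acts polynomially. Let $O$ be a small closed ball about $o$, and let $s\colon O\to N$ be a smooth section with $s(o)=e$. Consider the closed set
$$
\Sigma=\{(x,a)\in M\times O:\ s(a)^{-1}x\in\F_\loc(x)\}
$$
and its projection $\Sigma_0\subset O$, which is compact. Since $\dim H<\dim\F$, the point $o$ is not isolated in $\Sigma_0$.

Let $(x,a)\in\Sigma$, and let $u_t$ be a path in $H$ that starts at $e$ and satisfies $u_ta\in O$. Then $(u_tx,u_ta)\in\Sigma$. Indeed, $s(u_ta)=u_ts(a)k_t$ for a path $k_t$ in $H$. The points $u_tx$ and $s(u_ta)^{-1}u_tx=k_t^{-1}s(a)^{-1}x$ move continuously along leaves and remain close to each other. So they remain in a common plaque.

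Choose connected normal subgroups $\{e\}=H_0\subset H_1\subset\dots\subset H_q=H$ of $H$, each of codimension one in the next. Let $\Sigma_i$ be the set of points of $\Sigma_0$ fixed by $H_i$. We show by induction that $o$ is not isolated in $\Sigma_i$.

Write $H_{i+1}=\{u_t\}H_i$ with a one-parameter subgroup $u_t$, and let $a_j\to o$ in $\Sigma_i\setminus\{o\}$. If infinitely many $a_j$ are fixed by $\{u_t\}$, we are done. Otherwise we may assume that each $t\mapsto u_ta_j$ is a non-constant polynomial curve. The degrees of these curves are bounded. Given a small $\rho>0$, let $t_j>0$ be the first time at which $|u_ta_j|=\rho$. Then $t_j\to\infty$, because $o$ is fixed.

The polynomials $t\mapsto u_{tt_j}a_j$ are bounded on $[0,1]$. So a subsequence converges, uniformly on compact sets, to a polynomial $\gamma$. We have $\gamma(1)\in\Sigma_i$ and $|\gamma(1)|=\rho$. For every $t$,
$$
u_t\gamma(1)=\lim_j u_{(1+t/t_j)t_j}a_j=\gamma(1).
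$$
Hence $\gamma(1)\in\Sigma_{i+1}$, which completes the induction.

We have found $H$-fixed points $a_j\to o$ in $\Sigma_0\setminus\{o\}$. For each $j$ the set $\{x:(x,a_j)\in\Sigma\}$ is non-empty, closed and $H$-invariant, so it is all of $M$. Write $a_j=\exp(X_j)H$, where $X_j\to0$ in a fixed complement of the Lie algebra of $H$. Then $\exp(-X_j)x\in\F_\loc(x)$ for every $x$. By iteration, $\exp(-iX_j)x\in\F_\loc(x)$ for all positive integers $i$ with $i|X_j|$ small.

Let $X$ be a limit point of $X_j/|X_j|$. Passing to the limit, we get $\exp(-tX)x\in\F_\loc(x)$ for all $x$ and all small $t\ge0$. So the orbits of $\exp(\mathbb RX)$ lie in leaves, although $X$ is not in the Lie algebra of $H$. This contradicts the definition of $H$.
\end{proof}

\end{document}
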